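\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\cA{\mathcal{A}}
\def\hcA{\hat{\cA}}
\def\cF{\mathcal{F}}
\def\hcF{\hat{\cF}}
\def\fp{\mathfrak{p}}

\begin{document}

\title[Normal forms of Poisson brackets: a short proof]{A short proof of the normal form theorem for scalar Poisson brackets with two independent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlet, Casati and Shadrin found the normal forms, under Miura transformations, of the dispersive scalar Poisson brackets in two independent variables whose leading term is of hydrodynamic type. We give a short self-contained proof of their theorem, which does not rely on the computation of the Poisson cohomology. Both the existence and the uniqueness of the normal form are obtained from the formal curve on which the symbol of the bracket at a constant field vanishes. This curve also gives a closed formula for all the numerical invariants.
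\end{abstract}
\maketitle

\section*{Introduction}

Fix an open interval $U\subseteq\R$, and consider the algebra of differential polynomials
\[
\cA = C^\infty(U)[[\, u^{(s,t)} : s,t\geq0,\ s+t>0 \,]], \qquad u^{(s,t)}=\partial_{x^1}^s\partial_{x^2}^t u ,
\]
with the standard degree $\deg u^{(s,t)}=s+t$. We are concerned with the dispersive Poisson brackets
\begin{multline} \label{def}
\{u(x^1,x^2),u(y^1,y^2)\} = \delta(x^1-y^1)\delta^{(1)}(x^2-y^2) \\
+\sum_{k>0}\epsilon^k \sum_{\substack{s,t\geq0\\ s+t\leq k+1}} A_{k;s,t}\, \delta^{(s)}(x^1-y^1)\delta^{(t)}(x^2-y^2),
\end{multline}
whose coefficients $A_{k;s,t}\in\cA$, evaluated at $(x^1,x^2)$, are homogeneous of degree $k+1-s-t$. Every non-degenerate scalar bracket of Dubrovin-Novikov type~\cite{dn84} reduces to the leading term of~\eqref{def} after a change of $u$ and a linear change of $x^1,x^2$, see~\cite{ccs15}. Two brackets~\eqref{def} are called Miura equivalent if they are related by a Miura transformation of the second kind,
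\begin{equation} \label{miura}
v = u+\sum_{k\geq1}\epsilon^k F_k, \qquad F_k\in\cA, \quad \deg F_k=k .
\end{equation}

The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Carlet, Casati, Shadrin~\cite{ccs17}] \label{maintheorem}
Under the transformations~\eqref{miura}, the Poisson brackets~\eqref{def} have the normal form\footnote{The power of $\epsilon$ is printed as $2k+1$ in~\cite{ccs17}. We write $2k$, as dictated by the homogeneity convention in~\eqref{def}.}
\begin{multline} \label{normalform}
\{u(x^1,x^2),u(y^1,y^2)\} = \delta(x^1-y^1)\delta^{(1)}(x^2-y^2) \\
+\sum_{k\geq1}\epsilon^{2k}c_k\,\delta^{(2k+1)}(x^1-y^1)\delta(x^2-y^2),
\end{multline}
where $c=(c_1,c_2,\dots)$ is a sequence of real numbers.
\end{theorem}

\begin{remark} \label{steps}
The Theorem consists of three assertions:
\begin{enumerate}
\item[i.] \eqref{normalform} is a Poisson bracket for every sequence $c$;
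\item[ii.] different sequences give brackets that are not Miura equivalent;
\item[iii.] every Poisson bracket~\eqref{def} is Miura equivalent to a bracket~\eqref{normalform}.
\end{enumerate}
As in~\cite{ccs17}, the $c_k$ are called the \emph{numerical invariants} of the bracket.
\end{remark}

With one independent variable, all dispersive deformations of a non-degenerate Dubrovin-Novikov bracket are trivial~\cite{g02,dms05,dz01}. With several independent variables the Poisson cohomology is large. It was computed for scalar brackets in~\cite{ccs15}, and a formula for its dimensions was recently given in~\cite{c26}; for two-component brackets in low degree see~\cite{c17}. The only proof of Theorem~\ref{maintheorem} that we know of is the original one. It starts from the cohomology computation of~\cite{ccs15}, which uses long exact sequences and the exactness of a horizontal de Rham complex. Part (ii) is then proved by an induction based on the vanishing of first cohomology groups. In part (iii) the non-constant classes of degree $d$ are carried along until degree $2d$, where they are shown to be obstructed by a combinatorial analysis of monomials that are cubic and quartic in odd variables.

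We replace these steps as follows. The symbol of the bracket at a constant field vanishes on a formal curve. A Miura transformation multiplies the symbol by an invertible series, so it preserves the curve, and this proves (ii). For (iii) we restrict the Jacobi identity to the same curve. All the terms that have already been normalised drop out, leaving a quadratic equation for the first remaining term, which is solved by taking one partial derivative. The Poincar\'e lemma then normalises that term. The only facts we assume are the standard form of the Jacobi identity and the rule for changing variables in a bracket, see~\eqref{jacobi} and~\eqref{rule}.

Several of the ideas have antecedents. The normalisation degree by degree, with an obstruction in degree $2d$, is the scheme of~\cite{ccs17}. Roots of symbols are used as Miura invariants in the theory of central invariants of Poisson pencils~\cite{dlz06,lpr18}. The restriction to the curve imitates the construction of the isotropy Lie algebra at a point of a Poisson manifold~\cite{w83}. Lemma~\ref{rankone} is a version in odd variables of the classification of Lie conformal algebras of rank one~\cite{dk98}, and its proof adapts the usual degree argument for that result. Lemmas~\ref{closed} and~\ref{poincare} are standard. Lemma~\ref{trivial} uses the scaling homotopy of the calculus of variations~\cite{o93}; a related argument for variational one-forms appears in~\cite{lwz21}. All these lemmas are proved below.

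The paper is organised as follows. Section~\ref{sec:theta} fixes the notation of the theta formalism. Section~\ref{sec:cocycles} gives a criterion for a cocycle to be trivial up to a term with constant coefficients. Section~\ref{sec:main} proves the three parts of Remark~\ref{steps} in order, with one algebraic lemma postponed to~\S\ref{techsec}. In Section~\ref{sec:inv} we deduce a formula for all the numerical invariants, of which the first two were computed in~\cite{ccs17}.

\section{Theta formalism} \label{sec:theta}

From now on the independent variables are $x$ and $y$, and for $S=(s,t)$ we write $\partial^S=\partial_x^s\partial_y^t$ and $u^S=\partial^S u$. The powers of $\epsilon$ are determined by the degree, so we set $\epsilon=1$. After a translation of $u$ we may assume that $0\in U$.

Following~\cite{g02,ccs15}, let $\hcA$ be obtained from $\cA$ by adjoining odd variables $\theta^S=\partial^S\theta$ of degree $s+t$. Infinite sums of terms of increasing degree are allowed, and derivatives in odd variables act from the left. Let $\hcF=\hcA/(\partial_x\hcA+\partial_y\hcA)$, with projection $\int\colon\hcA\to\hcF$. In $\hcA^p_d$ and $\hcF^p_d$ the upper index is the number of odd factors and the lower index is the standard degree. For $w=u,\theta$ the variational derivative
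\[
\frac{\delta}{\delta w}=\sum_S(-1)^{s+t}\,\partial^S\frac{\partial}{\partial w^S}
\]
vanishes on total derivatives, so it is defined on $\hcF$.

A bracket~\eqref{def} is encoded by the skew-adjoint operator $K$, or by the bivector $P$, given by
\[
K=\partial_y+\sum_{k,s,t}A_{k;s,t}\,\partial_x^s\partial_y^t, \qquad P=\frac12\int\theta K\theta .
\]
Its Jacobi identity is the vanishing of the Schouten-Nijenhuis bracket (see \cite[\S7.1]{o93} or \cite[\S2]{ccs15}):
\begin{equation} \label{jacobi}
[P,P]=2\int fg=0, \qquad\text{where}\quad f=\frac{\delta P}{\delta\theta}=K\theta, \quad g=\frac{\delta P}{\delta u}.
\end{equation}
Let us introduce two odd derivations of $\hcA$, both commuting with $\partial_x$ and $\partial_y$:
\[
D=\sum_S\Big(\partial^Sf\,\frac{\partial}{\partial u^S}+\partial^Sg\,\frac{\partial}{\partial\theta^S}\Big),
\qquad
\Delta=\sum_{s,t}\theta^{(s,t+1)}\frac{\partial}{\partial u^{(s,t)}} .
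\]
The derivation $\Delta$ raises the degree by one, and $D-\Delta$ raises it by at least two. We use the Jacobi identity in the following well known form (cf.~\cite{lz13,ccs15}), which has no integral sign.

\begin{lemma} \label{closed}
If $[P,P]=0$, then $Df=Dg=0$.
\end{lemma}
\begin{proof}
Let $w$ be $u$ or $\theta$. Adjoin new variables $\phi^S=\partial^S\phi$ of the same parity as $w$, with $D\phi^S=0$. The even derivation $T=\sum_S\phi^S\,\partial/\partial w^S$ commutes with $\partial_x$, $\partial_y$, $\delta/\delta u$ and $\delta/\delta\theta$, and $TP=\int\phi\,\delta P/\delta w$. Integrating by parts,
\[
0=T\int fg=\int\Big(f\,\frac{\delta (TP)}{\delta u}+g\,\frac{\delta (TP)}{\delta\theta}\Big)
=\int D\Big(\phi\,\frac{\delta P}{\delta w}\Big)=\pm\int\phi\,D\frac{\delta P}{\delta w}.
\]
Now take the variational derivative with respect to $\phi$.
\end{proof}

A Miura transformation~\eqref{miura} acts by the chain rule (see e.g.~\cite{dz01}):
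\begin{equation} \label{rule}
\tilde K=LKL^\dagger, \qquad L=\sum_S\frac{\partial v}{\partial u^S}\,\partial^S ,
\end{equation}
where $\dagger$ is the formal adjoint, the coefficients are expressed in terms of $v$, and $v$ is then renamed $u$. In particular, let $v=u+F$ with $\deg F=d-1\geq1$, and write $L=1+\ell$. Up to terms of degree greater than $d$ we have $\tilde K=K+\ell\,\partial_y+\partial_y\ell^\dagger$. Since $\ell\,\partial_y\theta=\Delta F$, this means that
\begin{equation} \label{shift}
\tilde P=P+\int\theta\,\Delta F+\dots=P-\Delta\int\theta F+\dots,
\end{equation}
where the dots have degree greater than $d$.

\section{Poisson cocycles} \label{sec:cocycles}

Let $\Theta\subset\hcA$ be the algebra of series in the variables $\theta^{(s,0)}$ with real coefficients. Let $\pi_0\colon\hcA\to\Theta$ be the homomorphism that sets to zero all the $u^{(s,t)}$, including $u$, and all the $\theta^{(s,t+1)}$. It commutes with $\partial_x$ and with $\partial/\partial\theta^{(s,0)}$, and $\pi_0\partial_y=0$.

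\begin{lemma} \label{poincare}
If $a\in\hcA^p_d$ and $\Delta a=0$, then $a=\pi_0a+\Delta b$ for some $b\in\hcA^{p-1}_{d-1}$.
\end{lemma}
\begin{proof}
This is the Poincar\'e lemma, with $\theta^{(s,t+1)}$ in the role of $du^{(s,t)}$. Explicitly, for $0\leq\lambda\leq1$ let $\rho_\lambda$ be the substitution that multiplies all the $u^{(s,t)}$ and $\theta^{(s,t+1)}$ by $\lambda$. It commutes with $\Delta$, and $\rho_0=\pi_0$. The generator of this scaling is $\Delta\iota+\iota\Delta$, where $\iota=\sum u^{(s,t)}\,\partial/\partial\theta^{(s,t+1)}$. Hence $\lambda\frac{d}{d\lambda}\rho_\lambda a=\Delta\rho_\lambda\iota a$, and we can take $b=\int_0^1\rho_\lambda(\iota a)\,d\lambda/\lambda$. The integrand is smooth, because each term of $\iota a$ contains a factor $u^{(s,t)}$.
\end{proof}

The first two hypotheses of the next lemma are cocycle conditions. The third one excludes the cohomology classes that have no representative with constant coefficients.

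\begin{lemma} \label{trivial}
Let $R\in\hcF^2_d$ with $d\geq2$, and put $f_d=\delta R/\delta\theta$, $g_d=\delta R/\delta u$. If
\begin{equation} \label{three}
\Delta g_d=0, \qquad \Delta f_d+\partial_yg_d=0, \qquad \pi_0g_d=0,
\end{equation}
then there are $\kappa\in\R$ and $F\in\cA$ of degree $d-1$ such that
\[
R=\frac\kappa2\int\theta\theta^{(d,0)}+\Delta\int\theta F .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{poincare} we have $g_d=\Delta a$, so that $\Delta(f_d+\partial_ya)=0$. As $\Theta^1_d=\R\,\theta^{(d,0)}$, the same lemma gives $f_d+\partial_ya=\kappa\,\theta^{(d,0)}+\Delta b$. Apply to $R$ the Euler field $E=\sum_S(u^S\,\partial/\partial u^S+\theta^S\,\partial/\partial\theta^S)$ and integrate by parts:
\begin{align*}
ER=\int(u\,g_d+\theta f_d)
&=\int\big(u\,\Delta a+\theta^{(0,1)}a+\theta\,\Delta b+\kappa\,\theta\theta^{(d,0)}\big)\\
&=\Delta\int(ua-\theta b)+\kappa\int\theta\theta^{(d,0)} .
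\end{align*}
For $p\geq1$ the operator $E$ is invertible on $\hcA^p$, with inverse
\[
E^{-1}q=\int_0^1q(\lambda u^S,\lambda\theta^S)\,\frac{d\lambda}{\lambda},
\]
and $E^{-1}$ commutes with $\partial_x$, $\partial_y$ and $\Delta$. Therefore $R=\frac\kappa2\int\theta\theta^{(d,0)}+\Delta X$, where $X=\int E^{-1}(ua-\theta b)\in\hcF^1_{d-1}$. Integration by parts puts $X$ in the form $\int\theta F$.
\end{proof}

\section{Proof of the main Theorem} \label{sec:main}

The operator and the bivector of the bracket~\eqref{normalform} are
\[
K(c)=\partial_y+\sum_{k\geq1}c_k\,\partial_x^{2k+1}, \qquad \fp(c)=\fp_1+\sum_{k\geq1}c_k\,\fp_{2k+1},
\]
where $\fp_1=\frac12\int\theta\theta^{(0,1)}$ and $\fp_{2k+1}=\frac12\int\theta\theta^{(2k+1,0)}$ for $k\geq1$.

\subsection{}
The operator $K(c)$ is skew-adjoint, and~\eqref{jacobi} holds because $\delta\fp(c)/\delta u=0$. This proves part (i).

\subsection{} \label{sec:curve}
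Define the \emph{symbol} of an operator $M=\sum M_{s,t}\,\partial_x^s\partial_y^t$, with $M_{s,t}\in\cA$, by evaluating its coefficients at the constant field $u=0$:
\[
\sigma_M(\xi,\eta)=\sum_{s,t}\pi_0(M_{s,t})\,\xi^s\eta^t\in\R[[\xi,\eta]] .
\]
Total derivatives of the coefficients vanish at a constant field, so $\sigma_{MN}=\sigma_M\sigma_N$. For the operator $K$ of a bracket~\eqref{def}, the series $\sigma_K-\eta$ has only terms of order at least two. By the formal implicit function theorem there is a unique series $h_K\in\xi\,\R[[\xi]]$ such that
\begin{equation} \label{curve}
\sigma_K(\xi,h_K(\xi))=0,
\end{equation}
and it satisfies $h_K=O(\xi^2)$.

\begin{proposition} \label{invariant}
The series $h_K$ is invariant under the transformations~\eqref{miura}.
\end{proposition}
\begin{proof}
The $F_k$ have positive degree, so the constant field $u=0$ corresponds to $v=0$. Thus~\eqref{rule} gives $\sigma_{\tilde K}=\sigma_L\,\sigma_K\,\sigma_{L^\dagger}$, which vanishes at $\eta=h_K(\xi)$.
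\end{proof}

Since $h_{K(c)}=-\sum_kc_k\,\xi^{2k+1}$ determines $c$, part (ii) follows.

\subsection{}
We turn to part (iii).

\begin{proposition} \label{existence}
The bivector $P$ of any Poisson bracket~\eqref{def} is Miura equivalent to $\fp(c)$ for some sequence $c$.
\end{proposition}
\begin{proof}
Suppose that $P$ is in normal form in the degrees less than $d$, that is,
\[
P=\fp_1+\sum_{3\leq2k+1<d}c_k\,\fp_{2k+1}+R+\dots, \qquad R\in\hcF^2_d ,
\]
where the dots have degree greater than $d$. For $d=2$ this is no restriction. With $f_d=\delta R/\delta\theta$ and $g_d=\delta R/\delta u$ we have
\[
f=\theta^{(0,1)}+\sum_{3\leq2k+1<d}c_k\,\theta^{(2k+1,0)}+f_d+\dots, \qquad g=g_d+\dots .
\]
Let us check the three conditions~\eqref{three}. The first two are the components of degree $d+1$ of the equations $Dg=0$ and $Df=0$ of Lemma~\ref{closed}. Indeed $D\theta^{(0,1)}=\partial_yg$, while $D\theta^{(2k+1,0)}=\partial_x^{2k+1}g$ has degree at least $d+3$.

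To obtain the third condition we restrict the equation
\begin{equation} \label{Dg}
Dg=\sum_S\partial^S(K\theta)\,\frac{\partial g}{\partial u^S}+\sum_S\partial^Sg\,\frac{\partial g}{\partial\theta^S}=0
\end{equation}
to the curve~\eqref{curve}. Namely, let $\pi\colon\hcA\to\Theta$ be the algebra homomorphism given by the substitution
\[
u^{(s,t)}\mapsto0, \qquad \theta^{(s,t)}\mapsto\partial_x^s\,h_K(\partial_x)^t\,\theta, \qquad s,t\geq0 .
\]
For every operator $M$ we have $\pi(M\theta)=\sigma_M(\partial_x,h_K(\partial_x))\,\theta$. Taking $M=\partial^SK$, whose symbol is $\xi^s\eta^t\sigma_K$, we see that $\pi$ annihilates the first sum in~\eqref{Dg}. Hence it annihilates the second sum too. That sum starts in degree $2d$, with the term $\sum_S\partial^Sg_d\cdot\partial g_d/\partial\theta^S$. Since $h_K=O(\xi^2)$, the map $\pi-\pi_0$ strictly raises the degree, so this lowest term is annihilated by $\pi_0$. In other words, $\gamma=\pi_0g_d\in\Theta^2_d$ satisfies
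\begin{equation} \label{quadratic}
\sum_{s\geq0}\partial_x^s\gamma\;\frac{\partial\gamma}{\partial\theta^{(s,0)}}=0 .
\end{equation}
By Lemma~\ref{rankone} below, $\gamma=0$.

Lemma~\ref{trivial} now provides $\kappa$ and $F$. By~\eqref{shift}, the transformation $v=u+F$ preserves the terms of $P$ of degree less than $d$, and replaces $R$ by $\frac\kappa2\int\theta\theta^{(d,0)}$. This equals $\kappa\,\fp_d$ if $d$ is odd, and vanishes, by integration by parts, if $d$ is even. The new bivector is therefore in normal form in the degrees less than $d+1$.

We repeat this for $d=2,3,\dots$. As $\deg F=d-1$, each degree is affected by finitely many steps only. The compositions thus converge to a transformation~\eqref{miura}, which takes $P$ to some $\fp(c)$.
\end{proof}

\subsection{} \label{techsec}
It remains to solve~\eqref{quadratic}.

\begin{lemma} \label{rankone}
If $d\geq2$ and $\gamma\in\Theta^2_d$ satisfies~\eqref{quadratic}, then $\gamma=0$.
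\end{lemma}
\begin{proof}
Write $\theta^s=\theta^{(s,0)}$ and $\gamma_s=\partial\gamma/\partial\theta^s$. Suppose that $\gamma\neq0$, and let $n$ be the largest index with $\gamma_n\neq0$. Then $\gamma_n=\alpha\,\theta^m$, where $\alpha\neq0$, $m<n$ and $m+n=d$. From $d\geq2$ we get $n\geq2$. Hence $2n-1>n$, and $\theta^{2n-1}$ does not occur in any $\gamma_s$.

For $s\leq n$, the relation $[\partial/\partial\theta^j,\partial_x]=\partial/\partial\theta^{j-1}$ gives
\[
\frac{\partial(\partial_x^s\gamma)}{\partial\theta^{2n-1}}
=\sum_{i=0}^s\binom si\,\partial_x^{s-i}\gamma_{2n-1-i}
=\begin{cases}
n\,\partial_x\gamma_n+\gamma_{n-1}, & s=n,\\
\gamma_n, & s=n-1,\\
0, & s<n-1 .
\end{cases}
\]
The derivative of~\eqref{quadratic} with respect to $\theta^{2n-1}$ is therefore
\[
0=(n\,\partial_x\gamma_n+\gamma_{n-1})\,\gamma_n+\gamma_n\gamma_{n-1}=n\,\alpha^2\,\theta^{m+1}\theta^m ,
\]
where we used that the $\gamma_s$ are odd. This contradicts $\alpha\neq0$.
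\end{proof}

The proof of Theorem~\ref{maintheorem} is complete.

\begin{remark}
For $d=1$ equation~\eqref{quadratic} has the solution $\gamma=\theta^0\theta^1$, which comes from the Virasoro operator $2u\,\partial_x+u^{(1,0)}$. This corresponds to the non-abelian case in the classification of Lie conformal algebras of rank one~\cite{dk98}.
\end{remark}

\section{A formula for the numerical invariants} \label{sec:inv}

By Proposition~\ref{invariant}, the numerical invariants can be computed without finding the normalising transformation. We write $[\xi^i\eta^j]$ for the coefficient of $\xi^i\eta^j$ in a series.

\begin{proposition} \label{numinv}
Given a Poisson bracket~\eqref{def} and any point $u_0\in U$, set
\[
a_{s,t}=A_{s+t-1;s,t}(u_0), \qquad \Phi(\xi,\eta)=\sum_{s+t\geq2}a_{s,t}\,\xi^s\eta^t .
\]
Then $C(\xi)=\sum_{k\geq1}c_k\,\xi^{2k+1}$ is the unique solution in $\xi\,\R[[\xi]]$ of $C=\Phi(\xi,-C)$, and
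\begin{equation} \label{formula}
c_k=\sum_{m=1}^k\frac{(-1)^{m-1}}{m}\,[\xi^{2k+1}\eta^{m-1}]\,\Phi(\xi,\eta)^m .
\end{equation}
In particular, the right-hand side does not depend on $u_0$.
\end{proposition}
\begin{proof}
Translations of $u$ do not change the normal form, so we may take $u_0=0$. Then $\sigma_K=\eta+\Phi$, and $h_K=-C$ by Propositions~\ref{invariant} and~\ref{existence}. This is the first claim.

By the Lagrange inversion formula, the equation $\eta=-z\,\Phi(\xi,\eta)$ has the solution
\[
\eta=\sum_{m\geq1}\frac{(-z)^m}{m}\,[\eta^{m-1}]\,\Phi^m .
\]
Since $K$ is skew-adjoint, $\sigma_K$ is odd, so $\Phi$ has order at least three and $[\eta^{m-1}]\Phi^m=O(\xi^{2m+1})$. We may therefore set $z=1$, and~\eqref{formula} follows.
\end{proof}

The first three invariants are
\begin{align*}
c_1&=a_{3,0},\\
c_2&=a_{5,0}-a_{3,0}\,a_{2,1},\\
c_3&=a_{7,0}-a_{3,0}\,a_{4,1}-a_{5,0}\,a_{2,1}+a_{3,0}\,a_{2,1}^2+a_{3,0}^2\,a_{1,2}.
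\end{align*}
The expressions for $c_1$ and $c_2$ agree with those of~\cite[\S4]{ccs17}.

\begin{example}
For $K=\partial_y+\partial_x^3+\partial_x^2\partial_y$ the equation for $C$ is $C=\xi^3-\xi^2C$. Hence $C=\xi^3/(1+\xi^2)$ and $c_k=(-1)^{k-1}$, as was found in~\cite[\S4]{ccs17} by composing infinitely many Miura transformations. For $K=\partial_y+\partial_x^3+\partial_x\partial_y^2$ the equation is $C=\xi^3+\xi C^2$, so $c_{2j}=0$ and $c_{2j+1}$ is the Catalan number $\frac1{j+1}\binom{2j}{j}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ccs15} G.~Carlet, M.~Casati, S.~Shadrin, \emph{Poisson cohomology of scalar multidimensional Dubrovin-Novikov brackets}, J. Geom. Phys. \textbf{114} (2017), 404--419; arXiv:1512.05744.

\bibitem{ccs17} G.~Carlet, M.~Casati, S.~Shadrin, \emph{Normal forms of dispersive scalar Poisson brackets with two independent variables}, Lett. Math. Phys. \textbf{108} (2018), 2229--2253; arXiv:1707.03703.

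\bibitem{c17} M.~Casati, \emph{Higher order dispersive deformations of multidimensional Poisson brackets of hydrodynamic type}, arXiv:1710.08175.

\bibitem{c26} M.~Casati, \emph{A closed formula for the Poisson cohomology of scalar Dubrovin-Novikov brackets in arbitrary dimension}, arXiv:2611.00531.

\bibitem{dk98} A.~D'Andrea, V.~G.~Kac, \emph{Structure theory of finite conformal algebras}, Selecta Math. (N.S.) \textbf{4} (1998), 377--418.

\bibitem{dms05} L.~Degiovanni, F.~Magri, V.~Sciacca, \emph{On deformation of Poisson manifolds of hydrodynamic type}, Comm. Math. Phys. \textbf{253} (2005), 1--24.

\bibitem{dlz06} B.~Dubrovin, S.-Q.~Liu, Y.~Zhang, \emph{On Hamiltonian perturbations of hyperbolic systems of conservation laws I: quasi-triviality of bi-Hamiltonian perturbations}, Comm. Pure Appl. Math. \textbf{59} (2006), 559--615.

\bibitem{dn84} B.~A.~Dubrovin, S.~P.~Novikov, \emph{On Poisson brackets of hydrodynamic type}, Soviet Math. Dokl. \textbf{30} (1984), 651--654.

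\bibitem{dz01} B.~Dubrovin, Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov-Witten invariants}, arXiv:math/0108160.

\bibitem{g02} E.~Getzler, \emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations}, Duke Math. J. \textbf{111} (2002), 535--560.

\bibitem{lwz21} S.-Q.~Liu, Z.~Wang, Y.~Zhang, \emph{Variational bihamiltonian cohomologies and integrable hierarchies I: foundations}, arXiv:2106.13038.

\bibitem{lz13} S.-Q.~Liu, Y.~Zhang, \emph{Bihamiltonian cohomologies and integrable hierarchies I: a special case}, Comm. Math. Phys. \textbf{324} (2013), 897--935.

\bibitem{lpr18} P.~Lorenzoni, M.~Pedroni, A.~Raimondo, \emph{Poisson pencils: reduction, exactness, and invariants}, arXiv:1811.11830.

\bibitem{o93} P.~J.~Olver, \emph{Applications of Lie groups to differential equations}, 2nd ed., Graduate Texts in Mathematics 107, Springer, 1993.

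\bibitem{w83} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. \textbf{18} (1983), 523--557.

\end{thebibliography}

\end{document}
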